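\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Kap}{\mathrm{Kap}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\vb}{{\vec{b}}}
\newcommand{\vd}{{\vec{d}}}
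\newcommand{\vl}{{\vec{\ell}}}
\newcommand{\vm}{{\vec{m}}}
\newcommand{\vv}{{\vec{v}}}

\begin{document}

\title{Hadamard convergence by counting points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bilu, Das and Howe proved three convergence theorems for the Hadamard topology on zeta functions. They concern pattern-avoiding zero-cycles, labeled configuration spaces, and rational curves on split toric varieties. We give short proofs of all three. The first two follow from unique factorization of zero-cycles and geometric series, given the rationality of zeta functions and the Lang--Weil estimate. For the third, we replace the inclusion-exclusion analysis of the height zeta function by one elementary lemma on lattice points.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Zeta functions and the Hadamard norm}
By Dwork's theorem \cite{dwork}, the zeta function of a variety $Y/\bbF_q$ is a finite product $\prod_\alpha(1-\alpha t)^{-m_\alpha}$ with $m_\alpha\in\bbZ$. We record it as
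\[ Z_Y=\sum_\alpha m_\alpha[\alpha]\in\bbZ[\bbC^\times]. \]
The operations of this group ring are Witt addition and multiplication, and all sums, products and quotients of the elements $Z_Y$ are meant in this sense. We write $\LL$ both for the class of the affine line and for its zeta function $[q]$.

Bilu, Das and Howe \cite{bdh} introduced the \emph{Hadamard norm}
\[ \Big\|\sum m_\alpha[\alpha]\Big\|=\sum|m_\alpha|\,|\alpha|, \]
and identified the completion $\calH_1$ of $\bbZ[\bbC^\times]$ with a ring of meromorphic functions. A limit for this norm controls both the point counts and the individual zeros and poles. Our purpose is to give simpler proofs of their three main theorems, which we state with their lettering.

\subsection{The theorems on zero-cycles}\label{sub:intro-cycles}
Let $X/\bbF_q$ be a quasi-projective variety of dimension $n\geq1$ with just one geometric irreducible component of dimension $n$. For instance, $X$ may be geometrically irreducible. This hypothesis is implicit in the statements of \cite{bdh}, which have no meaning without it (see Remark~\ref{rem:hypothesis}).

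\subsubsection{Orthogonal patterns}
Let $\bbN=\{0,1,\ldots\}$. We order $\bbN^k$ coordinatewise and put $|\vd|=\sum d_i$. A point of $\Sym^{\vd}X=\prod_i\Sym^{d_i}X$ is a $k$-tuple of effective zero-cycles, so it has a multiplicity vector in $\bbN^k$ at each point of $X$. A vector $\vl$ \emph{avoids} a finite set $V\subset\bbN^k$ if $\vl\not\geq\vv$ for all $\vv\in V$. Let $\calZ_V^{\vd}(X)\subset\Sym^{\vd}X$ be the locus where all multiplicity vectors avoid $V$, and put
\[ \zeta^{\Kap}_X(m)=\sum_{j\geq0}Z_{\Sym^jX}\,\LL^{-mj}. \]

\begin{maintheorem}[Bilu--Das--Howe]\label{thm:A}
Suppose that the vectors $\vv\in V$ are pairwise orthogonal and satisfy $|\vv|\geq2$. Then, in $\calH_1$,
\[ \lim_{d_1,\ldots,d_k\to\infty}\frac{Z_{\calZ_V^{\vd}(X)}}{Z_{\Sym^{\vd}X}}=\prod_{\vv\in V}\zeta_X^{\Kap}(n|\vv|)^{-1}. \]
\end{maintheorem}

\subsubsection{Labeled configurations}
For a partition $\lambda$ with multiplicities $\lambda_1,\ldots,\lambda_s$, let $C^\lambda X$ be the space of configurations of $|\lambda|=\sum\lambda_i$ distinct points of $X$, of which $\lambda_i$ have color $i$. When there is one color we write $C^dX$. The symbol $\lambda\cdot\star^d$ means that $d$ points of a new color are added.

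\begin{maintheorem}[Bilu--Das--Howe]\label{thm:B}
For every $\lambda$ we have, in $\calH_1$,
\[ \lim_{d\to\infty}\frac{Z_{C^{\lambda\cdot\star^d}X}}{Z_{C^{|\lambda|+d}X}}=Z_{C_X^\lambda\left(\frac1{1+\LL^n}\right)}. \]
\end{maintheorem}

The limit involves a configuration space with virtual labels. Its definition is recalled in \S\ref{sub:virtual}, where we express it as a finite sum.

\subsection{The theorem on toric varieties}
For a field $K$, let $\calM_K$ be the Grothendieck ring of $K$-varieties with $\LL$ inverted. As in \cite{bdh}, we impose $[Y]=[Y']$ whenever some morphism $Y\to Y'$ is bijective on points over every algebraically closed field. The completion for the dimension filtration is $\widehat{\calM}_K$.

Now let $X/K$ be a smooth projective split toric variety of dimension $n\geq1$ and Picard rank $\rho$, with open orbit $U$. The morphisms $\bbP^1\to X$ of anticanonical degree $d$ whose image meets $U$ form a variety $U_{0,d}$.

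\begin{maintheorem}[Bilu--Das--Howe]\label{thm:C}
For some integer $a\geq1$ and some $\eta>0$, the series
\begin{equation}\label{eq:height}
(1-(\LL T)^a)^\rho\sum_{d\geq0}[U_{0,d}]\,T^d
\end{equation}
converges in $\widehat{\calM}_K$ for $|T|<\LL^{-1+\eta}$. At $T=\LL^{-1}$ it takes a non-zero value, given by a motivic Euler product. For $K=\bbF_q$ it also converges in the point-counting topology, and in the Hadamard topology once $q$ exceeds an explicit bound.
\end{maintheorem}

We prove the precise form of this result, Theorem~\ref{thm:precise}, with the same integer $a$, the same value and the same bound on $q$ as in \cite{bdh}.

\subsection{Earlier work and strategy}

\subsubsection{Zero-cycles}
Theorem~\ref{thm:A} builds on density results of Vakil--Wood \cite{vw} and Farb--Wolfson--Wood \cite{fww}. The proofs of Theorems~\ref{thm:A} and~\ref{thm:B} in \cite{bdh} compute generating series in Grothendieck rings using motivic Euler products \cite{bilu,bh}. They pass to $\calH_1$ through a map of pre-$\lambda$ rings, and apply Deligne's theory of weights. Theorem~\ref{thm:B} also requires Euler products over a universal configuration, configuration spaces with power series labels, and a continuity estimate for virtual labels.

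We keep one device from those proofs, due to Vakil and Wood: after the pole of a generating series is removed, its coefficients become partial sums of a convergent series. None of the other tools is needed. Point counts cannot detect Hadamard \emph{convergence}, but they do detect \emph{identities}, and the identities in question involve only finitely many geometric series. (The tools of \cite{bdh} also yield Hodge-theoretic and motivic variants of these two theorems, which we do not consider.)

Checking identities of Witt vectors on point counts is a standard method; see Ramachandran \cite{ram}. Huang \cite{huang} used it to prove the formula for symmetric powers that appears below as \eqref{eq:sym}, and Bertucci--Howe \cite{bertucci-howe} use it to compute motivic Euler products. For the point-counting side of Theorem~\ref{thm:B}, see Chen \cite{chen}.

\subsubsection{Rational curves}
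The proof of Theorem~\ref{thm:C} in \cite{bdh} follows Bourqui \cite{bourqui09}. It writes the height zeta function as an alternating sum indexed by a cone and two sets of rays, and bounds the terms using estimates from \cite{bourqui03}. Bourqui's lecture notes \cite[\S2.9]{bourqui11} also proceed through an alternating sum. More recently, Faisant \cite{faisant} proved stabilization for individual multidegrees, and Bilu--Faisant \cite{bf} extended the statement in $\widehat{\calM}_K$ to curves of higher genus by developing a motivic Poisson formula.

From Bourqui we retain the parametrization of curves, the subdivision of the cone of degrees, and the Euler product with polynomial exponents. Our change is to treat the normalized class in each multidegree as a partial sum, as for zero-cycles, and then exchange the order of summation. What remains is to count the lattice points lying above a given vector. Lemma~\ref{lem:cone} does this without inclusion-exclusion and serves for all three topologies. The truncation in its proof is borrowed from the theory of monomial ideals (cf.\ \cite{hvz}).

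\subsection{Organization}
After the short preliminaries of \S\ref{sec:recollections}, we prove Theorem~\ref{thm:A} in \S\ref{sec:cycles}, Theorem~\ref{thm:C} in \S\ref{sec:toric}, and Theorem~\ref{thm:B} in \S\ref{sec:conf}. The last two sections are independent of each other. We use definitions from \cite{bdh}, but none of its results.

\section{Recollections}\label{sec:recollections}

\subsection{Point counts}\label{sub:ghost}
For $r\geq1$, let $w_r:\bbC[\bbC^\times]\to\bbC$ be the algebra homomorphism $[\alpha]\mapsto\alpha^r$, so that $w_r(Z_Y)=|Y(\bbF_{q^r})|$. By the Vandermonde determinant, an element killed by every $w_r$ is zero. Hence \emph{an identity of power series over $\bbC[\bbC^\times]$ can be checked by applying every $w_r$ to the coefficients.}

When denominators are needed, we use the completion $\calH_\bbC$ of $\bbC[\bbC^\times]$ for the Hadamard norm. It is a Banach algebra containing $\calH_1$ as a closed subring.

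\subsection{Summable series}
Consider a commutative ring that is complete for a submultiplicative norm. For a series $G=\sum g_{\vb}\bT^{\vb}$ over it in variables $\bT=(T_1,\ldots,T_k)$, and for $x>0$, put
\[ \|G\|_x=\sum\|g_{\vb}\|\,x^{|\vb|}. \]
The series with $\|G\|_x<\infty$ form a complete normed ring. We call $G$ \emph{summable} if $\|G\|_1<\infty$. On summable series, $G\mapsto G(1)=\sum g_{\vb}$ is a ring homomorphism.

\begin{lemma}\label{lem:summable}\hfill
\begin{enumerate}
\item If $\|c\|<1$ and $\vv\neq0$, then $1-c\bT^{\vv}$ and its inverse are summable.
\item The coefficient of $\bT^{\vd}$ in $G/\prod_i(1-T_i)$ is $\sum_{\vb\leq\vd}g_{\vb}$. If $G$ is summable, it tends to $G(1)$ as all $d_i\to\infty$.
\item If elements tend to a unit $u$, they are eventually units, and their inverses tend to $u^{-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Expand $(1-c\bT^{\vv})^{-1}$, $(1-T_i)^{-1}$ and $(u-h)^{-1}=u^{-1}(1-hu^{-1})^{-1}$ as geometric series.
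\end{proof}

\section{Hadamard stabilization for orthogonal patterns}\label{sec:cycles}

\subsection{Symmetric powers}
Let $X$ be as in \S\ref{sub:intro-cycles}, and write $Z_X\LL^{-n}=1+\sum_\beta m_\beta[\beta]$ with distinct $\beta$ and non-zero $m_\beta$. The Lang--Weil estimate \cite{lw} says that $q^{-nr}|X(\bbF_{q^r})|=1+O(q^{-r/2})$ as $r\to\infty$. So the function
\[ \sum_\beta\frac{m_\beta\beta z}{1-\beta z}=\sum_{r\geq1}\big(q^{-nr}|X(\bbF_{q^r})|-1\big)z^r \]
has no pole in $|z|\leq1$. Therefore every $\beta$ satisfies $|\beta|<1$. We have
\begin{equation}\label{eq:sym}
S(T):=\sum_{d\geq0}Z_{\Sym^dX}\,\LL^{-nd}\,T^d=\frac{H(T)}{1-T},\qquad H(T):=\prod_\beta(1-[\beta]T)^{-m_\beta},
\end{equation}
because $w_r$ takes both sides to the zeta function of $X_{\bbF_{q^r}}$ in the variable $q^{-nr}T$.

\subsection{Proof of Theorem~\ref{thm:A}}\label{sub:proofA}
The vectors in $V$ have disjoint supports. Each element of $\bbN^k$ is therefore uniquely of the form $\vl+\sum_{\vv\in V}j_{\vv}\,\vv$, where $j_{\vv}\in\bbN$ and $\vl$ avoids $V$: subtract each $\vv$ as often as possible.

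Apply this at every closed point of $X_{\bbF_{q^r}}$. It shows that a $k$-tuple of effective zero-cycles is uniquely of the form $s+\sum_{\vv}D_{\vv}\,\vv$, where $s$ is a tuple avoiding $V$ and each $D_{\vv}$ is an arbitrary effective zero-cycle. Since this holds for all $r$, \S\ref{sub:ghost} gives
\begin{equation}\label{eq:factor}
\sum_{\vd}Z_{\calZ_V^{\vd}(X)}\,\LL^{-n|\vd|}\,\bT^{\vd}=\frac{S(T_1)\cdots S(T_k)}{R(\bT)},\qquad R(\bT):=\prod_{\vv\in V}S\big(\LL^{n-n|\vv|}\bT^{\vv}\big).
\end{equation}

As $n\geq1$ and $|\vv|\geq2$, formula \eqref{eq:sym} exhibits both $H$ and $R$ as finite products of factors $(1-c\cdot\text{monomial})^{\pm1}$ with $\|c\|<1$. Thus $H^{\pm1}$ and $R^{\pm1}$ are summable over $\calH_1$. In particular, $H(1)$ and $R(1)=\prod_{\vv}\zeta_X^{\Kap}(n|\vv|)$ are units. By Lemma~\ref{lem:summable}(2),
\[ Z_{\Sym^{\vd}X}\,\LL^{-n|\vd|}\longrightarrow H(1)^k,\qquad Z_{\calZ_V^{\vd}(X)}\,\LL^{-n|\vd|}\longrightarrow H(1)^kR(1)^{-1}. \]
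Dividing, as Lemma~\ref{lem:summable}(3) allows, proves the theorem. \qed

\begin{remark}\label{rem:hypothesis}
The hypothesis on $X$ loses nothing. If $n=0$, then $\zeta_X^{\Kap}(0)$ diverges and $C^dX$ is eventually empty. Suppose that $n\geq1$ and that $X$ has $c$ geometric components of dimension $n$. By Lang--Weil, the endomorphism $[\alpha]\mapsto[|\alpha|]$ of $\calH_1$ sends $Z_X$ to an element with leading term $c[q^n]$. It then sends $Z_{\Sym^dX}$ and $Z_{C^dX}$ to elements with leading term $\binom{d+c-1}{d}[q^{nd}]$. Leading coefficients are integers and they multiply. So for $d\geq1$ these denominators can be units only if $c=1$.
\end{remark}

\section{Rational curves on split toric varieties}\label{sec:toric}

\subsection{Geometric setting}
Our reference for toric varieties is \cite{fulton}. Let $\Sigma$ be the fan of $X$, and let $u_i$, $i\in I$, be the primitive generators of its rays, so that $|I|=n+\rho$. The dual of the Picard group is
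\[ \Lambda=\Big\{\vd\in\bbZ^I:\sum d_iu_i=0\Big\}. \]
A curve meeting $U$ has multidegree $\vd$ in $\Lambda_+=\Lambda\cap\bbN^I$ and anticanonical degree $|\vd|$. Since $-\sum u_i$ lies in a cone of $\Sigma$, some element of $\Lambda$ has all coordinates positive. Hence the cone $\Lambda_\bbR\cap\bbR_{\geq0}^I$, which is dual to the effective cone, has dimension $\rho$.

Fix any regular fan $\Delta$ subdividing this cone, and write $\delta(1)$ for the set of primitive generators of $\delta\in\Delta$. Put
\[ a=\operatorname{lcm}\{|\vm|:\vm\in\delta(1),\ \delta\in\Delta\},\qquad \alpha^*=\sum_{\dim\delta=\rho}\ \prod_{\vm\in\delta(1)}\frac1{|\vm|}. \]
Then $a^\rho\alpha^*$ is a positive integer.

Let $A\subset\bbN^I$ consist of the vectors whose support is the set of rays of a cone of $\Sigma$, and define the polynomial
\[ P(\bT)=\prod_{i\in I}(1-T_i)\sum_{\vl\in A}\bT^{\vl}=\sum_{\sigma\in\Sigma}\ \prod_{u_i\in\sigma}T_i\prod_{u_i\notin\sigma}(1-T_i). \]
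Let $M$ be the sum of the absolute values of the coefficients of $P-1$, and let $e$ be the least degree of a term of $P-1$. As $A$ contains $0$ and the standard basis vectors, $e\geq2$. These numbers are the $M_\Sigma$ and $e_\Sigma$ of \cite{bdh}.

\subsubsection{The parametrization}
For $\vd\in\Lambda_+$, let $U_{\vd}$ be the variety of morphisms of multidegree $\vd$ that meet $U$. Let $Y_{\vd}\subset\Sym^{\vd}\bbP^1$ be the locus where all multiplicity vectors lie in $A$. We use Cox's description of morphisms to $X$ (\cite{cox}; see also \cite[\S5]{bourqui09}): the variety $U_{\vd}$ is the space of tuples of non-zero binary forms with divisors in $Y_{\vd}$, modulo the kernel of the map $\bbG_m^I\to U$ given by the $u_i$. So $U_{\vd}$ is a torsor over $Y_{\vd}$ under $U\cong\bbG_m^n$. Such a torsor is Zariski locally trivial, whence
\begin{equation}\label{eq:torsor}
[U_{\vd}]=(\LL-1)^n[Y_{\vd}].
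\end{equation}

\subsection{Statement}
We measure coefficients in one of three ways, and write $\kappa=\|\LL\|$:
\begin{enumerate}
\item[(i)] in $\widehat{\calM}_K$, with norm $2^{\dim}$, so that $\kappa=2$;
\item[(ii)] for $K=\bbF_q$, in $\bbC$ by counting $\bbF_{q^r}$-points, so that $\kappa=q^r$;
\item[(iii)] for $K=\bbF_q$ with $q>M^{1/e}$, in $\calH_1$ by taking zeta functions, so that $\kappa=q$.
\end{enumerate}
The point-counting topology is given by (ii) for all $r\geq1$. A series $F$ \emph{converges for} $|T|<\LL^{s}$ if $\|F\|_x<\infty$ for all $0<x<\kappa^{s}$.

Put $\theta=1/2$ in cases (i) and (ii). In case (iii), choose $0<\theta\leq1/2$ with $Mq^{(\theta-1)e}\leq1$.

\begin{theorem}\label{thm:precise}
In each case, the series \eqref{eq:height} converges for $|T|<\LL^{-1+\eta}$, where $\eta=\theta/(a\rho)$. Its value at $\LL^{-1}$ is
\[ a^\rho\alpha^*\,\LL^n(1-\LL^{-1})^{-\rho}\,\Big(\prod_{p\in\bbP^1}P(\bT)\Big)\Big|_{T_i=\LL^{-1}}, \]
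where the product is a motivic Euler product. This value is non-zero in $\widehat{\calM}_K$.
\end{theorem}

\subsection{Lattice points above a vector}

\begin{lemma}\label{lem:cone}
For $\vb\in\bbN^I$, the series
\[ Q_{\vb}(T)=(1-T^a)^\rho\sum_{\vd\in\Lambda,\ \vd\geq\vb}T^{|\vd|} \]
is a polynomial of degree at most $a\rho(|\vb|+2)$, and $Q_{\vb}(1)=a^\rho\alpha^*$. The absolute values of its coefficients sum to at most $C(|\vb|+1)^\rho$, with $C$ independent of $\vb$.
\end{lemma}
\begin{proof}
Put $N=|\vb|+1$. Each $\vd\in\Lambda_+$ lies in the relative interior of exactly one $\delta\in\Delta$. If $\delta(1)=\{\vm_1,\ldots,\vm_s\}$, then $\vd=\sum k_j\vm_j$ for unique integers $k_j\geq1$.

The condition $\vd\geq\vb$ is unchanged when every $k_j$ is replaced by $\min(k_j,N)$. Indeed, the $\vm_j$ lie in $\bbN^I$, so any coordinate of $\vd$ that changes is at least $N$ both before and after. Grouping the $\vd$ by these truncated coefficients, we find that $\delta$ contributes
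\[ \sum_{\substack{1\leq k_1,\ldots,k_s\leq N\\ \sum k_j\vm_j\geq\vb}}T^{\sum k_j|\vm_j|}\,\frac{(1-T^a)^\rho}{\prod_{j:\,k_j=N}(1-T^{|\vm_j|})} \]
to $Q_{\vb}$. Since $s\leq\rho$ and each $|\vm_j|$ divides $a$, the fractions are polynomials of degree at most $a\rho$. They belong to a finite list independent of $\vb$, and there are at most $N^\rho$ terms. This gives both bounds.

A fraction vanishes at $T=1$ unless $s=\rho$ and all $k_j=N$, in which case its value is $a^\rho/\prod|\vm_j|$. This term does occur whenever $s=\rho$. For then the $\vm_j$ span $\Lambda$, on which no coordinate vanishes identically, so every coordinate of $N\sum\vm_j$ is at least $N$. Summing over $\delta$ gives $Q_{\vb}(1)=a^\rho\alpha^*$.
\end{proof}

\subsection{Euler products over the projective line}
Regard $\LL$ for the moment as an indeterminate, and let $\mu$ be the M\"obius function. For $f\in\bbZ[[\bT]]$ with constant term $1$, define
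\[ E(f)=\exp\sum_{j\geq1}\pi_j\log f(\bT^j),\qquad \pi_j=\frac1j\sum_{l\mid j}\mu(j/l)(1+\LL^l), \]
where $\bT^j=(T_i^j)_{i\in I}$. Clearly $E(fg)=E(f)E(g)$. From $\sum_{j\mid l}j\pi_j=1+\LL^l$ we get, for $\vm\neq0$,
\begin{equation}\label{eq:Egeom}
E\Big(\frac1{1-\bT^{\vm}}\Big)=\frac1{(1-\bT^{\vm})(1-\LL\bT^{\vm})}.
\end{equation}
By induction on the degree, $f$ agrees up to any given degree with a quotient $h/g$, where $g$ and $h$ are finite products of series $(1-\bT^{\vm})^{-1}$. So $E(f)$ has coefficients in $\bbZ[\LL]$, and we may read them in $\calM_K$.

The next argument is the one underlying the power structure of \cite{glm}.

\begin{lemma}\label{lem:euler}
We have $\sum_{\vd\in\bbN^I}[Y_{\vd}]\bT^{\vd}=E\big(\sum_{\vl\in A}\bT^{\vl}\big)$, with $Y_{\vd}$ defined as above for all $\vd\in\bbN^I$.
\end{lemma}
\begin{proof}
If $f$ has non-negative coefficients, choose a set of labels, weighted by $\bbN^I\setminus\{0\}$, with generating series $f-1$. Let $E'(f)$ be the generating series, by total weight, of the classes of the spaces of labeled configurations on $\bbP^1$. The left side of the lemma is $E'(\sum_{\vl\in A}\bT^{\vl})$.

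A pair of labeled configurations amounts to one configuration labeled by pairs, where one entry of a pair may be blank. Separating the two entries is a morphism that is bijective on geometric points, so $E'(fg)=E'(f)E'(g)$. Also $E'$ satisfies \eqref{eq:Egeom}, because $\Sym^j\bbP^1=\bbP^j$. Writing $fg\equiv h$ up to any given degree as above, we conclude that $E'(f)=E(f)$.
\end{proof}

The motivic Euler product $\prod_{p\in\bbP^1}f$ extends $E'$ to arbitrary integer coefficients, multiplicatively and compatibly with truncation \cite{glm,bilu,bh}. It is therefore $E(f)$. We use this only to name the constant in Theorem~\ref{thm:precise}.

\begin{lemma}\label{lem:radius}
In each of the three cases, $\|E(P)\|_x<\infty$ for $0<x<\kappa^{\theta-1}$.
\end{lemma}
\begin{proof}
Note that $\kappa x^2<1$. The polynomial $\pi_j$ has degree $j$, and $\log P(\bT^j)$ has no term of degree less than $2j$. So the coefficient of $\bT^{\vb}$ in $E(P)$ has degree at most $|\vb|/2$ in $\LL$. This settles (i).

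In the other cases we work over $\bbC$ or $\calH_\bbC$. Let $j_0\geq1$ be least with $Mx^{ej_0}<1$. For $j\geq j_0$,
\[ \|\pi_j\log P(\bT^j)\|_x\leq-2\kappa^j\log(1-Mx^{ej})=O\big((\kappa x^2)^j\big). \]
Thus the sum over $j\geq j_0$ has finite norm, and so does its exponential. In case (iii), $j_0=1$ by the choice of $\theta$. In case (ii), the remaining factors $P(\bT^j)^{\pi_j}$ with $j<j_0$ are polynomials, since $\pi_j$ becomes the number of closed points of degree $j$ on $\bbP^1_{\bbF_{q^r}}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:precise}}
Put
\[ G(\bT)=\sum g_{\vb}\bT^{\vb}=(\LL-1)^n\,\frac{E(P)(\LL^{-1}\bT)}{\prod_i(1-\LL^{-1}T_i)}. \]
By Lemma~\ref{lem:radius}, $\|G\|_y<\infty$ for $0<y<\kappa^\theta$. For $\vd\in\Lambda_+$, it follows from \eqref{eq:torsor}, \eqref{eq:Egeom} and Lemma~\ref{lem:euler} that $[U_{\vd}]\LL^{-|\vd|}$ is the coefficient of $\bT^{\vd}$ in $G/\prod_i(1-T_i)$. This coefficient is $\sum_{\vb\leq\vd}g_{\vb}$. Summing over $\vd$ and exchanging the sums gives the formal identity
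\[ (1-T^a)^\rho\sum_{d\geq0}[U_{0,d}]\,\LL^{-d}\,T^d=\sum_{\vb\in\bbN^I}g_{\vb}\,Q_{\vb}(T). \]
The left side is \eqref{eq:height} with $T$ replaced by $\LL^{-1}T$. For $1\leq x<\kappa^\eta$, Lemma~\ref{lem:cone} gives
\[ \sum_{\vb}\|g_{\vb}\,Q_{\vb}\|_x\leq C\sum_{\vb}\|g_{\vb}\|\,(|\vb|+1)^\rho\,x^{a\rho(|\vb|+2)}, \]
which is finite because $x^{a\rho}<\kappa^\theta$. This proves the convergence. It also allows us to set $T=1$ term by term, which gives the value
\[ a^\rho\alpha^*G(1)=a^\rho\alpha^*\,\LL^n(1-\LL^{-1})^{-\rho}\,E(P)(\LL^{-1},\ldots,\LL^{-1}). \]

In $\widehat{\calM}_K$, the last factor lies in $1+\LL^{-1}\bbZ[[\LL^{-1}]]$, by the degree bound in the proof of Lemma~\ref{lem:radius}. The value is thus a positive integer times a unit. It is non-zero because the Euler--Poincar\'e polynomial \cite[Chapter~2, \S3.5]{clns} defines a ring homomorphism $\widehat{\calM}_K\to\bbZ((z^{-1}))$. \qed

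\section{Labeled configuration spaces}\label{sec:conf}

We return to a variety $X/\bbF_q$ as in \S\ref{sub:intro-cycles}.

\subsection{Counting by type}
Let $\psi_j$ be the ring endomorphism $[\alpha]\mapsto[\alpha^j]$ of $\bbZ[\bbC^\times]$, so that $w_r\psi_j=w_{rj}$. Because the coefficients are integers, $\|\psi_j(y)\|\leq\|y\|^j$. Hence $\psi_j$ extends to a continuous endomorphism of $\calH_1$. The number of closed points of degree $j$ on $X_{\bbF_{q^r}}$ is $w_r(\pi_j(X))$, where
\[ \pi_j(X)=\frac1j\sum_{l\mid j}\mu(j/l)\,\psi_l(Z_X). \]

A point $c\in C^\lambda X(\bbF_{q^r})$ is a colored set of closed points of $X_{\bbF_{q^r}}$. Its \emph{type} is $\nu=(\nu_j)$, where $\nu_j$ is the number of these points of degree $j$. As $\sum j\nu_j=|\lambda|$, there are finitely many types. The number $\gamma_\nu$ of ways to color a set of type $\nu$ so that color $i$ has total degree $\lambda_i$ depends only on $\nu$ and $\lambda$. So the number of $c$ of type $\nu$ is $w_r(N_\nu)$, where
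\[ N_\nu=\gamma_\nu\prod_j\binom{\pi_j(X)}{\nu_j}\in\bbQ[\bbC^\times]. \]
The finite sum
\[ \Phi(y)=\sum_\nu N_\nu\prod_j\psi_j(y)^{\nu_j} \]
defines a continuous map $\Phi:\calH_1\to\calH_\bbC$.

\subsection{Virtual labels}\label{sub:virtual}
For $y\in\bbZ[\LL^{\pm1}]$, the class $C_X^\lambda(y)$ lies over $C^\lambda X$ and equals $1$ when $|\lambda|=0$. Its definition in \cite{bilu,bdh} amounts to two rules. First, $C^\lambda_X(\LL^m)=\LL^{m|\lambda|}[C^\lambda X]$. Second, $C_X^\lambda(y+y')$ is the sum over $\lambda'+\lambda''=\lambda$ of the classes $C_X^{\lambda'}(y)\boxtimes C_X^{\lambda''}(y')$, restricted to disjoint pairs and pushed forward by taking unions. The right side of Theorem~\ref{thm:B} is defined by extending $y\mapsto Z_{C_X^\lambda(y)}$ continuously to the closure of $\bbZ[\LL^{\pm1}]$ in $\calH_1$.

\begin{lemma}\label{lem:virtual}
This extension exists and is given by $\Phi$.
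\end{lemma}
\begin{proof}
Let $f_y(c)$ be the point count of the fiber of $C_X^\lambda(y)$ at $c\in C^\lambda X(\bbF_{q^r})$. The rules give
\[ f_y(\varnothing)=1,\qquad f_{\LL^m}(c)=q^{rm|\lambda|},\qquad f_{y+y'}(c)=\sum_{c=c'\sqcup c''}f_y(c')f_{y'}(c''). \]
These identities determine $f$, by induction on $|\lambda|$. The product $\prod_{p\in c}w_{r\deg p}(y)$ satisfies them, so it equals $f_y(c)$. Summing over $c$ and using \S\ref{sub:ghost}, we get $Z_{C_X^\lambda(y)}=\Phi(y)$ for $y\in\bbZ[\LL^{\pm1}]$. Finally, $\Phi$ is continuous and $\calH_1$ is closed in $\calH_\bbC$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
The case $V=\{(2)\}$ of \S\ref{sub:proofA} shows that
\[ \sum_{d\geq0}Z_{C^dX}\,\LL^{-nd}\,T^d=\frac{G(T)}{1-T}, \]
where $G$ is summable and $G(1)$ is a unit of $\calH_1$.

Over $\bbF_{q^r}$, configurations of one color are counted by the product $\prod_p(1+t^{\deg p})$ over closed points. Those disjoint from a given $c$ are counted by omitting the factors with $p\in c$. Put $t=q^{-nr}T$, sum over $c\in C^\lambda X(\bbF_{q^r})$ by type, and apply \S\ref{sub:ghost}. This gives
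\[ \sum_{d\geq0}Z_{C^{\lambda\cdot\star^d}X}\,\LL^{-n(|\lambda|+d)}\,T^d=\frac{G(T)}{1-T}\,\sum_\nu N_\nu\prod_j\Big(\frac{\LL^{-nj}}{1+\LL^{-nj}T^j}\Big)^{\nu_j}. \]
By Lemma~\ref{lem:summable}(1), the sum over $\nu$ is a summable series over $\calH_\bbC$. Its value at $T=1$ is $\Phi\big(\frac1{1+\LL^n}\big)$. By Lemma~\ref{lem:summable}(2),
\[ Z_{C^{\lambda\cdot\star^d}X}\,\LL^{-n(|\lambda|+d)}\longrightarrow G(1)\,\Phi\Big(\frac1{1+\LL^n}\Big),\qquad Z_{C^{|\lambda|+d}X}\,\LL^{-n(|\lambda|+d)}\longrightarrow G(1). \]
The theorem follows on dividing and applying Lemma~\ref{lem:virtual}. \qed

\end{document}
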